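\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dc}{\mathrm{dc}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Sharply $2$-transitive groups of finite Morley rank]{Sharply $2$-transitive groups of finite Morley rank, without classification or geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt\i nel, Berkman and Wagner proved that an infinite sharply $2$-transitive group of finite Morley rank splits if its characteristic is $2$, and that a split one of any other characteristic is the affine group of an algebraically closed field. We give a direct proof. A strong embedding argument replaces the classification of the simple groups of even type, and an identity between quaternions replaces the geometry of involutions.
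\end{abstract}

\maketitle

\section{Introduction}
A permutation group $G$ is {\em sharply $2$-transitive} if it acts regularly on the ordered pairs of distinct points. A point stabilizer $B$ then meets $B^g$ trivially for every $g\notin B$, which makes $G$ a {\em Frobenius group} with {\em complement} $B$. One says that $G$ {\em splits} if $G=V\rtimes B$ for a normal subgroup $V$; such a $V$ is necessarily abelian \cite{Neu}. The involutions of $G$ form a single conjugacy class. If they move every point, $G$ has {\em characteristic} $2$. Otherwise the characteristic is the order of a product of two distinct involutions, or $0$ if that order is infinite.

Finite sharply $2$-transitive groups split, whereas infinite ones need not \cite{RST}. Borovik and Nesin \cite{BN} conjectured that the infinite ones of finite Morley rank are {\em standard}, that is, of the form $\operatorname{AGL}_1(k)$ with $k$ an algebraically closed field. We refer to \cite{Te} for a survey. Our subject is the following part of the conjecture.

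\begin{theorem}[Alt\i nel, Berkman and Wagner \cite{ABW}]\label{main}
Let $G$ be an infinite sharply $2$-transitive permutation group of finite Morley rank.
\begin{enumerate}
\item[(i)] If $G$ has characteristic $2$, then $G$ splits.
\item[(ii)] If $G$ splits and its characteristic is not $2$, then $G$ is standard.
\end{enumerate}
In particular, $G$ is standard if its characteristic is $3$.
\end{theorem}

In \cite{ABW}, part (i) is deduced from the classification of the simple groups of even type, the subject of the monograph \cite{ABC}. For (ii), a projective plane is built on the involutions of a section of $B$, and Bachmann's theorem \cite{Bach} is used to exclude it. This makes the kernel of the associated near-field infinite, and the classification of sharply transitive linear groups \cite{CGNV} completes the proof. Deloro and Wiscons \cite{DW} generalized the geometric step. They use the coordinatization of a projective $3$-space and Borel's fixed point theorem in place of Bachmann's theorem.

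We use none of these results. For (i), no involution of $G$ normalizes a non-trivial torus, and we show in one page that this property alone forces a normal connected Sylow $2$-subgroup. For (ii), we compute in the endomorphism ring of $V$. In odd characteristic, the set of traces $s+s^{-1}$ of the elements of a Pr\"ufer $2$-subgroup of $B$ turns out not to depend on the subgroup. The traces therefore commute with $B$, and the kernel is infinite. The case of an infinite kernel is settled by linear algebra. Beyond the textbook \cite{BN}, part (ii) needs only Wagner's theorem on fields \cite{Wa}. Part (i) needs in addition one result each from \cite{Ch05} and \cite{BBC}. The proof in \cite{ABW} uses all three of these as well.

Several ideas are borrowed. The plan of locating tori by the theorems of Zilber and Wagner, and of reducing (ii) to an infinite kernel, is that of \cite{ABW}. Steps 1--3 of Proposition \ref{normal} are classical arguments on strongly embedded subgroups (see \cite[\S10.5]{BN}). The proposition itself is a relative of the theorem that simple groups of unipotent type have no involutions \cite{BBC2}. Lemma \ref{cover} occurs in \cite{ABW}, and our proof is a simple case of the genericity argument for cosets of \cite{BBC,BC}. Identity \eqref{hurwitz} is the familiar expression of a Hurwitz unit. The statement of Proposition \ref{linear} comes from \cite{CGNV}. The contribution of this note is the way these ideas are used to bypass the classification and the geometry, above all Proposition \ref{traces}.

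The paper \cite{ABW} also contains an independent result on virtually abelian point stabilizers. It does not involve Morley rank, and we do not treat it.

\section{Tori and near-fields}
All structures have finite Morley rank, denoted by $\RM$. We work in a saturated elementary extension, from which our conclusions descend. We write $H^0$ for the connected component of $H$, and $\dc(X)$ for the smallest definable subgroup containing $X$. A {\em decent torus} is a definable divisible abelian group $T$ whose torsion subgroup $T_{\rm tor}$ satisfies $\dc(T_{\rm tor})=T$.

\begin{fact}[{\cite[Chapters 5, 6, 8 and 10]{BN}}]\label{basic}\
\begin{enumerate}
\item An infinite group has an infinite connected definable abelian subgroup.
\item The group $\dc(x)^0$ is divisible, and an abelian group without involutions is $2$-divisible. If $\ell$ is prime, every $\ell$-element of a definable quotient lifts to an $\ell$-element.
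\item A non-trivial connected nilpotent group has an infinite centre, and its proper definable subgroups have infinite index in their normalizers.
\item The Sylow $2$-subgroups of a group are conjugate. The connected component of one is the central product of a divisible abelian group and a connected definable nilpotent group of bounded exponent.
\item An infinite ring without zero divisors is an algebraically closed field.
\end{enumerate}
\end{fact}

\begin{fact}[Zilber, Nesin {\cite[Chapter 9]{BN}}; Wagner \cite{Wa}]\label{field}
Let a connected soluble group $R$ act definably and non-trivially on an infinite abelian group $W$ of prime exponent, which has no proper infinite definable $R$-invariant subgroup. Then $R/C_R(W)$ embeds in the multiplicative group of a field, and all its connected definable subgroups are decent tori.
\end{fact}

A split sharply $2$-transitive group $V\rtimes B$ amounts to an abelian group $V$ with a group $B$ of automorphisms acting regularly on $V\setminus\{0\}$. Here $V$ is definable, being the centralizer of any of its non-trivial elements. Fixing $v_0\ne0$ and identifying $b\in B$ with $bv_0$ turns $V$ into a {\em near-field} with multiplicative group $B$. The non-zero elements of $V$ all have the same order, which gives the characteristic.

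We regard $B$ as a subset of the ring $\End(V)$. The {\em kernel} $k$ of the near-field is the centralizer of $B$ in this ring.

\begin{lemma}\label{near}
Suppose $V$ is infinite.
\begin{enumerate}
\item $B$ is connected, and $b-1$ is injective for every $b\ne1$ in $B$.
\item If the characteristic is not $2$, then $-1\in B$, and $B$ has no other involution.
\item $k$ is a definable skew field, acting definably on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subgroup $V^0$ is $B$-invariant, so $V^0=V$. As $B$ is in definable bijection with $V\setminus\{0\}$, it has Morley degree $1$. Injectivity of $b-1$ follows from regularity.

(2) The element mapping $v_0$ to $-v_0$ is an involution. Any involution $b$ satisfies $(b-1)(b+1)=0$, so $b=-1$ by (1).

(3) An element of $k$ is a map $bv_0\mapsto bv$, $0\mapsto 0$, where $v$ is subject only to the definable condition that this map be additive. It is bijective if $v\ne0$.
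\end{proof}

\section{Characteristic $2$}
The next two facts are needed only in this section.

\begin{fact}[\cite{Ch05}]\label{cherlin}
The maximal decent tori of a group $G$ are conjugate. If $G$ is connected and $T\le G$ is a decent torus, then $\bigcup_{g\in G}C_G(T)^g$ is generic in $G$.
\end{fact}

\begin{fact}[\cite{BBC}]\label{bbc}
A connected group whose Sylow $2$-subgroups are finite has no involutions.
\end{fact}

\begin{lemma}\label{torus}
Let a group $D$ act definably on a connected elementary abelian $2$-group $A$. If $D/C_D(A)$ is infinite and has no involutions, then $D$ contains a non-trivial decent torus.
\end{lemma}
\begin{proof}
Let $R$ be an infinite connected definable abelian subgroup of $D/C_D(A)$. Take a maximal chain of connected definable $R$-invariant subgroups of $A$. Since $R$ is not a $2$-group, it acts non-trivially on some factor $W$ of the chain. By Fact \ref{field} and saturation, $R/C_R(W)$ has an element of infinite order; lift it to $y\in D$. The image of $\dc(y)^0$ in $R/C_R(W)$ is a non-trivial decent torus. Hence the divisible group $\dc(y)^0$ has non-trivial torsion, and the definable hull of this torsion is the required torus.
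\end{proof}

We call the connected component of a Sylow $2$-subgroup a {\em Sylow$^0$}.

\begin{proposition}\label{normal}
Let $G$ be a group in which no involution normalizes a non-trivial decent torus. Then $G$ has a unique Sylow$^0$, which is definable and nilpotent.
\end{proposition}
\begin{proof}
There is no Pr\"ufer $2$-subgroup in $G$, since its definable hull would be a decent torus containing an involution. So the Sylow $2$-subgroups are definable, and the Sylows$^0$ are nilpotent of bounded exponent.

Suppose that $G$ has more than one Sylow$^0$. Passing to a subgroup, we may assume that every proper definable subgroup has only one. Let $O$ be the intersection of the Sylow $2$-subgroups of $G$, and put $L=G/O$. Since $2$-subgroups of $L$ have $2$-groups as preimages, $L$ has no non-trivial normal $2$-subgroup. For the same reason $L$ has more than one Sylow$^0$, while every proper definable subgroup $Y<L$ has just one, which we call $U(Y)$.

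\smallskip\noindent
{\em Step 1. A non-trivial connected definable $2$-subgroup $Q\le L$ lies in a unique Sylow$^0$.}
Let $Q$ be a counterexample of maximal rank, contained in Sylows$^0$ $S\ne S'$. The groups $N_S(Q)^0$ and $N_{S'}(Q)^0$ properly contain $Q$, and both lie in $U(N_L(Q))$. By maximality, a Sylow$^0$ containing $U(N_L(Q))$ equals both $S$ and $S'$, a contradiction.

\smallskip\noindent
{\em Step 2. An involution $t\in L$ normalizes a unique Sylow$^0$, denoted by $S(t)$.}
It normalizes the connected component of any Sylow $2$-subgroup containing it. Now let $S$ be any Sylow$^0$, and put
\[A=\{a\in Z(S):a^2=1\}^0,\]
an infinite group. If $t$ normalizes $S$, then $C_A(t)$ is infinite, because it contains both the kernel and the image of the endomorphism $a\mapsto aa^t$ of $A$. As $C_A(t)^0\le U(C_L(t))$, Step 1 identifies $S$ as the unique Sylow$^0$ containing $U(C_L(t))$.

It follows that $S(t^g)=S(t)^g$ for all $g\in L$. In particular $S(t)=S(t')$ whenever the involutions $t$ and $t'$ commute.

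\smallskip\noindent
{\em Step 3.} Fix $S$ and $A$ as above, and an involution $w$ with $S(w)\ne S$. Then $S^w\ne S$. Put $M=N_L(S)$ and $\bar D=M\cap M^w$. This group is normalized by $w$, and has no involutions by Step 2. {\em We claim that $\bar D$ is transitive on $A\setminus\{1\}$.}

Let $a,b\in A\setminus\{1\}$. Both $a$ and $b^w$ invert $\dc(ab^w)$, so an involution in this group would commute with both. This is impossible, since $S(a)=S\ne S^w=S(b^w)$. Hence $ab^w=z^2$ for some $z\in\dc(ab^w)$. Then $u=az$ satisfies $u^2=1$ and $a^u=az^2=b^w$. The element $y=uw$ conjugates $a$ to $b$, so it normalizes $S(a)=S=S(b)$. Thus $y\in M$. Since $y^w=y^{-1}$, we get $y\in\bar D$, as claimed.

\smallskip\noindent
{\em Step 4.} Let $D$ be the preimage of $\bar D$ in $G$, and let $E$ be that of $\bar D\langle w\rangle$, so $|E:D|=2$. By Step 3 and Lemma \ref{torus}, a maximal decent torus $T$ of $D$ is non-trivial. By Fact \ref{cherlin} and the Frattini argument, $E=DN_E(T)$. So $N_E(T)$ has a definable quotient of order $2$, and therefore contains an involution. This contradicts the hypothesis.
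\end{proof}

\begin{theorem}\label{frobenius}
Let $G$ be a connected Frobenius group whose complement $B$ has no involutions. Then the $2$-elements of $G$ form a connected definable nilpotent normal subgroup.
\end{theorem}
\begin{proof}
The complement $B$ is definable \cite[Proposition 11.19]{BN}, and the union of its conjugates has rank $\RM(B)+\RM(G/B)=\RM(G)$. Let $T\ne1$ be a decent torus. By Fact \ref{cherlin} and connectedness, after conjugating $T$ we may assume that it centralizes a non-trivial element of $B$. Malnormality gives first $T\le B$, and then $N_G(T)\le B$. Hence no involution normalizes $T$.

By Proposition \ref{normal}, $G$ has a definable nilpotent normal Sylow$^0$ $S$. The Sylow $2$-subgroups of $G/S$ are finite, so $G/S$ has no involutions by Fact \ref{bbc}.
\end{proof}

\begin{corollary}\label{two}
An infinite sharply $2$-transitive group $G$ of characteristic $2$ splits.
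\end{corollary}
\begin{proof}
Every non-trivial normal subgroup of $G$ is transitive. Applied to $G^0$, this shows that the set of points has Morley degree $1$. So does the set of pairs of distinct points, whence $G$ is connected. There are involutions in $G$, but none in $B$, so the subgroup given by Theorem \ref{frobenius} is non-trivial. Its centre is abelian and normal in $G$, hence transitive, hence regular.
\end{proof}

\section{Traces of the Sylow $2$-subgroup}
In this section $V$ is an infinite near-field of characteristic $p>2$, with multiplicative group $B$ and kernel $k$.

Any non-trivial connected definable soluble subgroup $R\le B$ acts faithfully on a minimal infinite definable $R$-invariant subgroup of $V$. By Fact \ref{field}, $R$ is a decent torus with finitely many elements of each finite order. We call the connected definable soluble subgroups of $B$ simply {\em tori}.

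\begin{lemma}\label{cover}
The maximal tori of $B$ are conjugate, and they cover $B$.
\end{lemma}
\begin{proof}
Let $g\in B$, and let $T$ be a maximal torus of $C_B(g)$. It contains $\dc(g)^0$, which is central in $C_B(g)$. So the abelian group $F=\langle g\rangle T$ is the direct product of $T$ and a finite group. Moreover $C_B(F)^0=T$, since otherwise Fact \ref{basic}(1), applied to $C_B(F)/T$, would give a larger torus in $C_B(g)$. Consider the definable set
\[X=\{x\in gT:C_B(x)^0=T\}=\{x\in gT:\RM(C_B(x))=\RM(T)\}.\]

Take $x\in gT$ generic over the parameters in use and the torsion of $T$. The torus $\dc(x)^0\le T$ is the definable hull of its torsion, so it is definable over these parameters. It contains a positive power of $x$, which is generic in $T$. Therefore $\dc(x)^0=T$, so $\dc(x)=F$ and $x\in X$. Thus $\RM(X)=\RM(T)$.

Let $N$ be the stabilizer of $gT$ under conjugation. It normalizes $F$, which has finitely many elements of each finite order and is the definable hull of its torsion. Hence $N^0$ centralizes $F$, and $N^0=T$. If $x$ and $x^h$ are both in $X$, then $T^h=C_B(x^h)^0=T$ and $(gT)^h=x^hT=gT$. So $h\in N$ and $X^h=X$. Distinct conjugates of $X$ are therefore disjoint, and their union has rank $\RM(X)+\RM(B/N)=\RM(B)$.

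This also applies to the element $1$ and any maximal torus $T_1$ of $B$, giving a set $X_1\subseteq T_1$. As $B$ is connected, some $x\in X$ lies in a conjugate of $X_1$. Then $T=C_B(x)^0$ is conjugate to $T_1$ and contains $x$. Hence it contains $g$.
\end{proof}

By a {\em Pr\"ufer subgroup} we mean a subgroup of $B$ isomorphic to $\Z(2^\infty)$. Since $-1$ lies in a maximal torus and is the only involution, the $2$-torsion of every maximal torus is a Pr\"ufer subgroup. So every element of $B$ centralizes a Pr\"ufer subgroup, and every $2$-element lies in one.

Uniqueness of the involution also shows that a $2$-element which centralizes a Pr\"ufer subgroup belongs to it. Recall that inversion is the only non-trivial automorphism of finite order of $\Z(2^\infty)$.

\begin{lemma}\label{roots}
Let $s,t\in B$ be $2$-elements with $s^2=t^2$ and $s\ne\pm t$. Then $t^2=-1$, and there is a Pr\"ufer subgroup inverted by both $s$ and $t$.
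\end{lemma}
\begin{proof}
Put $x=t^{-1}s$. Then $x^t=s^{-1}t=x^{-1}\ne x$. Let $S$ be the connected component of a Sylow $2$-subgroup of $C_B(x)\langle t\rangle$ containing $t$. Since $C_B(x)$ contains a Pr\"ufer subgroup and there is only one involution, Fact \ref{basic}(4) shows that $S$ is a Pr\"ufer subgroup. Being divisible, it lies in $C_B(x)$.

Now $t$ normalizes $S$ and $t\notin S$. So $t$ inverts $S$, as does $s=tx$. Finally $t^2$ centralizes $S$, so it lies in $S$ and is inverted by $t$. As $t\ne\pm1$, this gives $t^2=-1$.
\end{proof}

Thus a $2$-element of order at least $4$ has only two square roots, which differ by a sign. By repeated extraction of square roots, an element $i$ of order $4$ lies in a unique Pr\"ufer subgroup $S_i$. For a Pr\"ufer subgroup $S$, put
\[\tau(S)=\{s+s^{-1}:s\in S\}\subseteq\End(V).\]

\begin{proposition}\label{traces}
The set $\tau(S)$ is independent of $S$, infinite, and contained in $k$.
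\end{proposition}
\begin{proof}
Suppose $S_i\ne S_{i'}$. Then $i'\ne\pm i$, so by Lemma \ref{roots} both $i$ and $i'$ invert some $S_j$. In particular both anticommute with $j$. For independence it therefore suffices to prove $\tau(S_i)=\tau(S_j)$ when
\[i^2=j^2=-1\quad\text{and}\quad ij=-ji.\]
In this situation $j$ normalizes $S_i=S_{-i}$ without centralizing it, and so inverts it. Likewise $i$ inverts $S_j$. Choose $s\in S_i$ and $r\in S_j$ with $s^2=i$ and $r^2=j$. Then
\[sjs^{-1}=ij=r^{-1}ir,\qquad rir=i,\qquad rir^{-1}=ji.\]
By the first equation, $srs^{-1}$ and $r^{-1}sr$ are square roots of $ij$, so they agree up to sign. Replacing $s$ by $-s$ if necessary, we may assume that they are equal, that is, $rsr=srs$. The element $g=sr$ now satisfies
\[g^3=(srs)^2=s(rir)s=-1\qquad\text{and}\qquad gig^{-1}=s(ji)s^{-1}=iji=j.\]
In particular $g\ne-1$, so $g+1$ is injective. From $(g+1)(g^2-g+1)=0$ we obtain
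\[g+g^{-1}=1.\]
Conjugate this equation by $j$. Since $g^j=s^{-1}r=-ig$, the result is $g^{-1}i-ig=1$. Substituting $g^{-1}=1-g$ and $gi=jg$ gives $(i+j)g=i-1$. As $(i+j)^2=-2$, multiplying on the left by $i+j$ yields
\begin{equation}\label{hurwitz}
2g=1+i+j+ij.
\end{equation}
The elements of $\tau(S_i)$ commute with $i$ and $j$, and hence with $g$ by \eqref{hurwitz}. Since $gS_ig^{-1}=S_j$, we conclude that $\tau(S_j)=g\,\tau(S_i)\,g^{-1}=\tau(S_i)$.

It follows that the countable set $\tau(S)$ is invariant under conjugation by $B$. The centralizer in $B$ of any of its elements is definable and of countable index. By saturation and connectedness it equals $B$. Hence $\tau(S)\subseteq k$.

Finally, if $s,t\in S$ and $s+s^{-1}=t+t^{-1}$, then $(s-t)(st-1)=0$, so $t=s^{\pm1}$ by Lemma \ref{near}(1). Thus $\tau(S)$ is infinite.
\end{proof}

\section{Characteristic $\not=2$}
It remains to treat an infinite kernel. The following proposition holds in every characteristic.

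\begin{proposition}\label{linear}
Let $k$ be an algebraically closed field, let $V\ne0$ be a finite-dimensional $k$-vector space, and let $B\le\operatorname{GL}(V)$ act regularly on $V\setminus\{0\}$. If all of these are definable in a structure of finite Morley rank, then $\dim V=1$.
\end{proposition}
\begin{proof}
Take a counterexample of minimal dimension. The stabilizers in $B$ of the lines of $V$ are conjugate and isomorphic to $k^\times$. Every abelian subgroup of $B$ lies in one of them, so $B$ is not abelian. By regularity, an element of $B$ has the same order as any of its eigenvalues. Elements of finite order thus have order not divisible by the characteristic, and are diagonalizable.

Let $E$ be an eigenspace of a non-scalar $g\in B$. If $h\in B$ and $v,hv\in E\setminus\{0\}$, then $g^hv=gv$, so $g^h=g$. Hence $C_B(g)$ acts regularly on $E\setminus\{0\}$. By minimality, {\em $E$ is a line, and $C_B(g)$ is its stabilizer.}

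\smallskip\noindent
{\em Step 1. Reduction to dimension $2$.}
As $B$ is connected and not abelian, it has infinitely many commutators. So some non-scalar $g\in B$ has determinant $1$. If $g$ had only one eigenvalue, this would be a root of unity, and $g$ would be diagonalizable, hence scalar. Thus $g$ has $m\ge2$ eigenlines. Each has stabilizer $T=C_B(g)$, and they are the only $T$-invariant lines. Therefore $|N_B(T):T|=m$.

Choose a prime $\ell$ dividing $m$ and an $\ell$-element $j\in N_B(T)\setminus T$. Then $\ell$ is not the characteristic, so the $\ell$-torsion $S$ of $T$ is isomorphic to $\Z(\ell^\infty)$. An $\ell$-element centralizing $S$ lies in $S$, since abelian subgroups of $B$ embed in $k^\times$. So $j$ induces on $S$ a non-trivial automorphism of $\ell$-power order. As $\operatorname{Aut}(S)$ is the group of $\ell$-adic units, $\ell=2$ and $j$ inverts $S$. Then $j^2\in S$ is inverted by $j$, so $j^2=-1$ by Lemma \ref{near}(2).

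Let $i\in S$ have order $4$. Since $i^j=-i$, it is not scalar. Its two eigenspaces are lines and span $V$, so $\dim V=2$.

\smallskip\noindent
{\em Step 2. A definable subfield.}
Every element of $B$ is conjugate into $T$. Hence the elements of square $-1$ form a single conjugacy class $I$, and every element of $B$ commutes with a member of $I$. The members of $I$ have trace $0$, and $1,i,j,ij$ is a basis of $\End_k(V)$. Let
\[\Lambda=\{\lambda b:\lambda\in k,\ b\in B\}\qquad\text{and}\qquad R=\{\rho\in k:1+\rho i\in\Lambda\}.\]
The set $\Lambda$ is closed under multiplication, and its non-zero elements are invertible.

Any $x\in\Lambda$ commutes with some $i'\in I$, and so lies in $k+ki'$. Its traceless part is then in $ki'\subseteq\Lambda$. Apply this to $xe^{-1}$, where $e$ is a basis element, and multiply by $e$ again. We see that {\em $\Lambda$ is closed under replacing any coordinate by $0$.}

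In particular, suppose $x\in\Lambda$ has coordinates $\alpha\ne0$ and $\beta$ at distinct basis elements $e$ and $e'$. Then $1+(\beta/\alpha)e'e^{-1}\in\Lambda$. Since $e'e^{-1}$ is conjugate to $i$, {\em the ratio $\beta/\alpha$ lies in $R$.} As $S\subseteq k+ki$ and the only scalars in $S$ are $\pm1$, the set $R$ is infinite.

For $\rho,\sigma\in R$, the set $\Lambda$ contains
\[(1+\rho i)(1+\sigma j)=1+\rho i+\sigma j+\rho\sigma\,ij.\]
Hence $\rho\sigma\in R$ and $1+\rho i+\sigma j\in\Lambda$. The case $\rho=\sigma\ne0$ shows that $i+j\in\Lambda$ and $1\in R$. So for all $\rho,\sigma\in R$, the set $\Lambda$ also contains
\[(1+\rho i+\sigma j)(i+j)=-(\rho+\sigma)+i+j+(\rho-\sigma)\,ij,\]
whence $\rho-\sigma\in R$.

Thus $R$ is an infinite definable subring of $k$. By Fact \ref{basic}(5) it contains an element $\rho$ with $\rho^2=-1$. But then $1+\rho i$ and $1-\rho i$ are non-zero elements of $\Lambda$ with product $0$, a contradiction.
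\end{proof}

\begin{theorem}\label{nearfield}
Every infinite near-field $V$ of finite Morley rank whose characteristic is not $2$ is an algebraically closed field.
\end{theorem}
\begin{proof}
The kernel $k$ is infinite: it contains $\Z$ in characteristic $0$, and Proposition \ref{traces} applies otherwise. By Lemma \ref{near}(3) and Fact \ref{basic}(5), it is an algebraically closed field. The dimension of $V$ over $k$ is finite because $\RM(V)$ is, and it equals $1$ by Proposition \ref{linear}. Hence $B=k^\times$, and the near-field is isomorphic to $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Corollary \ref{two}. In (ii), $G=V\rtimes B$ is the affine group of an infinite near-field of characteristic different from $2$, so Theorem \ref{nearfield} applies. The last assertion follows because all sharply $2$-transitive groups of characteristic $3$ split, by a theorem of Kerby and Wefelscheid (see \cite{Tu} for a proof).
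\end{proof}

\end{document}
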